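\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\av}[1]{\langle #1 \rangle}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[The $L^2$ curvature flow]{Scalar Curvature and Singularities of the $L^2$ Curvature Flow in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

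\begin{abstract}
We prove that the gradient flow of the $L^2$ norm of curvature on a compact three-manifold can be continued for as long as its scalar curvature is bounded from below. The proof bounds the full curvature tensor pointwise, with no noncollapsing hypothesis, and rests on a Liouville theorem for ancient solutions with a Killing field.
\end{abstract}

\maketitle

\section{Introduction}

The $L^2$ curvature flow on a compact manifold $M$ is the system
\begin{equation}\label{flow}
\left\{\begin{aligned}
\partial_t g &= -G^g\\
g(0)&=g_0,
\end{aligned}\right.
\end{equation}
where $G^g$ is the gradient of $\sF(g)=\int_M|Rm|^2\,dv$. It is the case $(k,a,b,c)=(1,0,\frac12,4)$ of the higher-order flows for which Bahuaud and Helliwell proved short-time existence and uniqueness \cite{BH1,BH2}; see also \cite{StreetsGrad,Bour}. Here we ask how long the solution lasts.

In dimension three, a region of large curvature has large energy unless it is collapsed. Streets conjectured that in this dimension every solution exists for all time \cite[Conjecture 9.5]{StreetsColl}. He proved this for $SO(3)$-invariant metrics on $S^3$, for certain warped products, and for metrics whose energy is small in terms of volume and diameter. He also showed that every finite-time singularity is collapsed at the scale of its curvature \cite[Proposition 3.6]{StreetsColl}. Collapse is therefore the whole difficulty. The flow has no maximum principle, no analogue of Perelman's entropy is known, and the existing blow-up arguments need control of an injectivity radius, a Sobolev constant or a Yamabe constant \cite{Bour,StreetsLong}.

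Our main result replaces such control by a one-sided bound for the scalar curvature $S$.

\begin{main}\label{thm:main}
There is a constant $c>0$ with the following property. Let $g(t)$, $0\le t<T$, be a maximal solution of \eqref{flow} on a compact three-manifold. If $T<\infty$, then for all $t$ close to $T$,
\[
\min_{M\times[0,t]}S\le-\frac{c}{\sqrt{T-t}}.
\]
In particular, the flow exists for as long as $S$ is bounded from below.
\end{main}

The rate is the one dictated by scaling. We do not prove Streets' conjecture. Theorem \ref{thm:main} shows that it is equivalent to a lower bound for $S$ on finite time intervals. The theorem comes from the following a priori estimate.

\begin{main}\label{thm:estimate}
There is a constant $C$ such that every solution of \eqref{flow} on a compact three-manifold with $S\ge-\sigma$ on $M\times[0,T]$, where $\sigma\ge0$, satisfies
\[
\max_M|Rm|(t)\le C\left(\sigma+t^{-1/2}+\sF(g_0)^2\right),\qquad 0<t\le T.
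\]
\end{main}

Thus all of the curvature is controlled by the negative part of $S$. This is the reverse of the Hamilton--Ivey estimate for the Ricci flow \cite{Hamilton}. The singularity models of the Ricci flow have $S\ge0$, and no blow-up limit of \eqref{flow} at the scale of maximal curvature can have this property.

The proof of Theorem \ref{thm:estimate} allows the collapse to happen and uses the symmetry that it creates. Call a metric on $\bR^2\times\bR$ \emph{symmetric} if it is complete and invariant under translations of the last factor. A failure of the estimate produces a nonflat symmetric ancient solution, which the next theorem excludes.

\begin{main}\label{thm:liouville}
Let $g(t)$, $-\infty<t\le0$, be a solution of $\partial_tg=-G^g$ through symmetric metrics, with $Rm$ and each of its covariant derivatives uniformly bounded. If $S\ge0$, then $g(t)$ is flat.
\end{main}

Such a solution may have infinite energy, so the gradient structure does not apply directly. There are three steps. First, we show that $S\ge0$ makes volume grow with exponent less than $5/2$ at all scales, well below the critical exponent $4$. Second, we deduce that wherever the local energy is large, its rate of dissipation dominates the flux of energy from outside. Third, we derive a differential inequality for a supremum of local energies. The localizing weights have to follow the evolving metric, and we build them from the heat kernel of a nonnegatively curved surface.

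The closest earlier rigidity results are static. Anderson \cite{Anderson} proved that complete three-manifolds with $G=0$ and $S\ge0$ are flat. He also treated related equations with a circle action by applying the scalar curvature inequality on the quotient surface, as we do. The conformal change used on that surface, and its completeness, are due to Fischer-Colbrie \cite{FC}. Comparing flux with dissipation is a standard idea for gradient systems on unbounded domains; see \cite{GS}.

As an application, the same one-sided bound controls the flow at infinite time. Write $\hat g=\Vol(g)^{-2/3}g$.

\begin{main}\label{thm:longtime}
Let $g(t)$ be a maximal solution of \eqref{flow} on a compact connected three-manifold, and suppose that the scalar curvature of $\hat g(t)$ is bounded from below. Then the solution exists for all time and the curvature of $\hat g(t)$ is uniformly bounded. If $M$ is orientable and is not a graph manifold, then for some $t_j\to\infty$ and $x_j\in M$ the pointed manifolds $(M,\hat g(t_j),x_j)$ converge smoothly to a complete metric of finite volume whose gradient $G$ is a constant multiple of the metric.
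\end{main}

Section \ref{sec:background} collects the known results that we use. The three steps are carried out in Sections \ref{sec:quotient}, \ref{sec:gradient} and \ref{sec:rigidity}, ending with the proof of Theorem \ref{thm:liouville}. The other theorems are deduced in Section \ref{sec:compact}.

\section{Background}\label{sec:background}

Manifolds have no boundary. The letters $C$ and $c$ denote positive universal constants that may change from line to line, and $a\approx b$ means $ca\le b\le Ca$. We write $A\star B$ for a linear combination of contractions of $A\otimes B$, and we set $e=|Rm|^2$.

\subsection{The gradient and its flow}

In dimension three,
\begin{equation}\label{gradient}
G=-4\Delta Ric+2\nabla^2S+Rm\star Rm,\qquad \tr G=-2\Delta S-\tfrac12e;
\end{equation}
see \cite[Chapter 4.H]{Besse}. On a compact manifold this gives
\begin{equation}\label{global}
\frac{d}{dt}\sF=-\int_M|G|^2\,dv,\qquad \frac{d}{dt}\Vol=\frac14\sF.
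\end{equation}
The local form of the first identity is
\begin{equation}\label{local}
\partial_t(e\,dv)=\bigl(-|G|^2+\operatorname{div}(Rm\star\nabla G+\nabla Rm\star G)\bigr)\,dv.
\end{equation}
If $g(t)$ is a solution then so is $Kg(t/K^2)$, and $\sF(Kg)=K^{-1/2}\sF(g)$.

\begin{thm}[{Streets \cite[Theorem 1.3 and Corollary 1.9]{StreetsLong}}]\label{smoothing}
If a solution of \eqref{flow} on a compact manifold has $|Rm|\le K$ on $[0,t]$, then $|\nabla^mRm|\le C_m(K+t^{-1/2})^{1+m/2}$ at time $t$. If the maximal time of existence is finite, then the curvature is unbounded.
\end{thm}

\subsection{Collapsed limits}

We use Lott's form of the theory of collapse with bounded curvature.

\begin{thm}[{Lott \cite[Section 5]{Lott1}, \cite{Lott2}}]\label{groupoid}
Let $(M_i,g_i(t),x_i)$, $-T_i\le t\le0$, be families of metrics on pointed compact connected $n$-manifolds, with $T_i\to\infty$. Suppose that each covariant derivative of $Rm$, and of $\partial_t^jg_i$ for each $j\ge1$, is uniformly bounded. Then a subsequence converges smoothly to a family of invariant metrics $g(t)$, $t\le0$, on an $n$-dimensional closed effective \'etale groupoid. The orbit space is the pointed Gromov--Hausdorff limit. The components of the orbits are generated by a locally constant sheaf $\mathfrak g$ of nilpotent Lie algebras of vector fields, which are Killing for every $g(t)$. If the sequence collapses, these fields have no common zero.
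\end{thm}

Lott states the time-dependent version for the Ricci flow, where the equation serves only to supply the bounds assumed here. The charts of the groupoid are limits of balls in tangent spaces of $M_i$, with $g_i(t)$ pulled back by the exponential map of $g_i(0)$.

\subsection{Surfaces of nonnegative curvature}

On a complete surface of nonnegative curvature, write $da$ for the area element and $|B|$ for the area of a ball. For $\ell'\le\ell$ we have $|B(x,\ell)|\le(\ell/\ell')^2|B(x,\ell')|$. Buser's inequality \cite{Buser} bounds the mean oscillation of a function $w$ on $B=B(x,\ell)$ by $C\ell\fint_B|\nabla w|\,da$. Put
\[
q_\tau(x,y)=|B(x,\sqrt\tau)|^{-1}\exp\bigl(-c\,d(x,y)^2/\tau\bigr),
\]
where $c$ may decrease from one occurrence to the next. With this convention $q_\tau$ is symmetric up to a constant, absorbs powers of $1+d/\sqrt\tau$, and satisfies
\begin{equation}\label{absorb}
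q_\tau(x,z)\,q_\sigma(z,y)\le Cq_\tau(x,y)\,q_\sigma(y,z)\qquad(\sigma\le\tau).
\end{equation}
The heat kernel $p_\tau$ obeys the Li--Yau bounds and their standard consequences \cite{LiYau,SaloffCoste}:
\begin{equation}\label{gauss}
\begin{gathered}
p_\tau(x,y)\ge c\,|B(x,\sqrt\tau)|^{-1}\exp\bigl(-d(x,y)^2/3\tau\bigr),\\
p_\tau+\tau^{1/2}|\nabla p_\tau|+\tau|\Delta p_\tau|+\tau^{3/2}|\nabla\Delta p_\tau|\le Cq_\tau .
\end{gathered}
\end{equation}

\begin{lemma}\label{sqrt}
If $w\ge0$ is smooth and $w$, $\nabla w$, $\Delta w$ are bounded, then $|\nabla w|^2\le Cw\sup|\Delta w|$.
\end{lemma}

\begin{proof}
Let $\mathcal P_\tau$ be the heat semigroup, so that $w=\mathcal P_\tau w-\int_0^\tau\mathcal P_\sigma\Delta w\,d\sigma$. By \eqref{gauss} and a second use of this identity,
\[
|\nabla w|\le C\tau^{-1/2}\mathcal P_{C\tau}w+C\tau^{1/2}\sup|\Delta w|\le C\tau^{-1/2}w+C\tau^{1/2}\sup|\Delta w|.
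\]
Now minimize in $\tau$.
\end{proof}

\section{The Quotient Surface}\label{sec:quotient}

Throughout this section and the next, $g$ is a fixed symmetric metric with $S\ge0$. Let $X$ generate the translations, let $(\Sigma,\gamma)$ be the Riemannian quotient, and put
\[
f=|X|,\qquad u=\log f,\qquad A=\nabla X/f,\qquad P=S+|A|^2.
\]
Invariant functions are regarded as functions on $\Sigma$. We also use the conformal metric
\[
\gb=f^2\gamma,
\]
with curvature $\Kb$, gradient $\nb$, Laplacian $\Db$, distance $d$ and area element $da$. Unbarred derivatives refer to $g$. The volume of $g$ per unit of translation is the measure $dv=f^{-1}da$ on $\Sigma$, and invariant tensors can be integrated by parts against it. Balls of $\gb$ are written $B(x,\ell)$, and balls of $\gamma$ are written $D(x,r)$.

Write $g=\gamma+f^2\omega^2$, and let $\kappa$ be the ratio of $f\,d\omega$ to the area form of $\gamma$. O'Neill's formulas \cite[Chapter 9]{Besse} give $S=2K_\gamma-2\Delta_\gamma f/f-\frac12\kappa^2$, while $|A|^2=2|\nabla u|^2+\frac12\kappa^2$. Since $f^2\Kb=K_\gamma-\Delta_\gamma u$, we obtain
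\begin{equation}\label{Kbar}
2f^2\Kb=P,\qquad \Kb\ge|\nb u|^2.
\end{equation}

\subsection{Estimates along geodesics}

\begin{lemma}\label{segment}
Consider a minimizing $\gb$-geodesic parametrized by arclength $s\in[0,b]$. Let $J''+\Kb J=0$ along it, with $J(0)=0$ and $J'(0)=1$. Put $\delta=1-\sqrt{13}/4>0$. Then
\begin{align}
f(s)^{\pm1}&\le Cf(s')^{\pm1}\Bigl(\frac{b}{\min(s,b-s)}\Bigr)^{1/2} &&\text{for } 0<s<b,\ \tfrac b4\le s'\le\tfrac b2,\label{seg1}\\
(f^{3/2}J)(s_2)&\le C(s_2/s_1)^{3/2-\delta}(f^{3/2}J)(s_1) &&\text{for } 0<s_1\le s_2\le\tfrac b2,\label{seg2}\\
\int_0^b\Kb^{1/4}\,ds&\le Cb^{1/2}.\label{seg3}
\end{align}
\end{lemma}

\begin{proof}
The function $J$ is positive and concave on $(0,b)$, so $-1/(b-s)\le J'/J\le1/s$. Put $y=sJ'/J$ and $z=su'$. Then $|y|\le1$ on $(0,b/2]$, and \eqref{Kbar} gives $sy'\le y-y^2-z^2$. Hence $\varrho=((y-\frac12)^2+z^2)^{1/2}$ satisfies $\varrho\le\varrho^2+\frac14\le\frac12-sy'$, and so
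\[
\int_{s_1}^{s_2}\varrho\,\frac{ds}{s}\le\frac12\log\frac{s_2}{s_1}+2.
\]
The inequality $|z|\le\varrho$, used from both ends of the geodesic, gives \eqref{seg1}. The inequality $y+\frac32z\le\frac12+\frac{\sqrt{13}}2\varrho$ gives \eqref{seg2}. Finally $\Kb\le-(J'/J)'$, so $\int_a^{b-a}\Kb\,ds\le2/a$. H\"older's inequality on dyadic intervals approaching the two endpoints gives \eqref{seg3}.
\end{proof}

It follows that $\gb$ is complete. Otherwise there would be a divergent $\gb$-geodesic on a finite interval $[0,b)$ that minimizes on every compact subinterval. By \eqref{seg1} its $\gamma$-length $\int f^{-1}ds$ would be finite, although $\gamma$ is complete.

\subsection{Estimates on balls}

For $B=B(x,\ell)$ define
\[
V(B)=\int_Bdv,\qquad f_B=\frac{|B|}{V(B)},\qquad L(B)=\frac{\ell}{f_B}.
\]
We also write $V(x,\ell)$ and $L(x,\ell)$. The number $L(B)$ plays the role of the size of $B$ in the metric $g$.

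\begin{prop}\label{balls}
Let $B=B(x,\ell)$ and $B'=B(x,\ell')$, where $\ell'\le\ell$.
\begin{enumerate}
\item[(a)] $\fint_Bf^{\pm3/2}\,da\approx f_B^{\pm3/2}$.
\item[(b)] $V(B)L(B)^{-5/2}\le C(\ell'/\ell)^\delta\,V(B')L(B')^{-5/2}$.
\item[(c)] $B\subset D(x,CL(B))$.
\item[(d)] $\fint_B(L(B)^2P)^{1/12}\,dv\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\phi=f^{3/2}$. Along a geodesic as in Lemma \ref{segment}, concavity gives $J\ge\frac14\max J$ on $[b/4,b/2]$. Since $3/4<1$, it follows from \eqref{seg1} that
\begin{equation}\label{middle}
\int_0^b\phi J\,ds\le C\int_{b/4}^{b/2}\phi J\,ds.
\end{equation}

(a) Let $\Omega$ be the set of pairs $(z,w)$ such that $w$ is the midpoint of a minimizing geodesic of length at most $2\ell$ starting at $z$. For $z\in B$, polar coordinates about $z$ and \eqref{middle} give
\[
\int_B\phi\,da\le C\int_{\{w:(z,w)\in\Omega\}}\phi\,da.
\]
Now fix $w$. The set $\{z:(z,w)\in\Omega\}$ is swept out by radial segments from $w$ of lengths $a\le\ell$, each of which is half of a minimizing geodesic with midpoint $w$. On such a segment, \eqref{seg1} and concavity give $\int_0^a\phi^{-1}J\le C\phi(w)^{-1}\int_0^aJ$. Therefore
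\[
\int_{\{z:(z,w)\in\Omega\}}\phi^{-1}\,da\le C\phi(w)^{-1}|B(w,\ell)|.
\]
Multiply the first inequality by $\phi(z)^{-1}$, integrate over $z\in B$, and apply the second. The result is $\int_B\phi\int_B\phi^{-1}\le C|B|^2$. This proves (a), because $(\fint_B\phi^{-1})^{-2/3}\le f_B\le(\fint_B\phi)^{2/3}$ by Jensen's inequality.

(b) By (a), $V(B)L(B)^{-5/2}\approx\ell^{-5/2}\int_B\phi\,da$. Consider a ray from $x$, and let $b$ be the minimum of $\ell$ and its cut distance. If $b>\ell'$, then \eqref{middle} and \eqref{seg2}, with $s_1=s_2\ell'/b$, give
\[
\int_0^b\phi J\le C(\ell/\ell')^{5/2-\delta}\int_0^{\ell'}\phi J.
\]
Rays with $b\le\ell'$ contribute equally to both balls. Integration over the rays proves (b).

We record some consequences before continuing. By (a), nested balls $B_1\subset B_2$ satisfy $f_{B_1}^{\pm1}\le C(|B_2|/|B_1|)^{2/3}f_{B_2}^{\pm1}$. Thus $f_B$, $V(B)$ and $L(B)$ change by bounded factors when the radius is doubled or the center is moved by one radius. With (b) we obtain
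\begin{equation}\label{growth}
\Bigl(\frac{f_B}{f_{B'}}\Bigr)^{\pm1}\le C\Bigl(\frac{\ell}{\ell'}\Bigr)^{4/3},\quad
\frac{V(B)}{V(B')}\le C\Bigl(\frac{\ell}{\ell'}\Bigr)^{10/3},\quad
c\Bigl(\frac{\ell}{\ell'}\Bigr)^{2\delta/5}\le\frac{L(B)}{L(B')}\le C\Bigl(\frac{\ell}{\ell'}\Bigr)^{7/3}.
\end{equation}

(c) The $\gamma$-distance $w$ from $x$ has $|\nb w|\le1/f$. By Buser's inequality its mean oscillation on any ball $B_1$ is at most $CL(B_1)$. For $y\in B$, telescoping over the balls $B(y,2^{1-j}\ell)$ and using \eqref{growth} gives
\[
\Bigl|w(y)-\fint_Bw\,da\Bigr|\le C\sum_{j\ge0}L(y,2^{1-j}\ell)\le CL(B).
\]
This holds also for $y=x$, where $w$ vanishes.

(d) Since $\Sigma$ is noncompact, there is a point $z$ with $d(z,x)=2\ell$. Every minimizing ray from $z$ that meets $B$ has length at least $\ell$. Polar coordinates on $B(z,3\ell)$, concavity of $J$ and \eqref{seg3} therefore give $\fint_B(\ell^2\Kb)^{1/4}da\le C$. By \eqref{Kbar} the quantity in (d) equals $\fint_B(2\ell^2\Kb)^{1/12}(f/f_B)^{-5/6}da$. This is bounded, by (a) and H\"older's inequality with exponents $3$ and $3/2$.
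\end{proof}

Two more consequences will be needed. The last part of \eqref{growth} shows that for arbitrary radii and for $0<\theta\le C$,
\begin{equation}\label{convert}
L(x,\ell_1)\le\theta L(x,\ell_2)\quad\Longrightarrow\quad\ell_1\le C\theta^{3/7}\ell_2.
\end{equation}
Also, (a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{twomeasures}
\fint_B|\psi|\,da\le C\Bigl(\fint_B\psi^2\,dv\Bigr)^{1/2}.
\end{equation}

\section{Control of Curvature by the Gradient}\label{sec:gradient}

We now assume in addition that $g$ is not flat and that $Rm$ and $G$ are bounded. For $U\subset\Sigma$ write
\[
\|G\|_U=\Bigl(\fint_U|G|^{7/4}\,dv\Bigr)^{4/7}.
\]
The exponent is above $3/2$ for the sake of the Sobolev embedding, and below $2$ for the sake of the maximal inequality.

\subsection{Local estimates}

Call $r>0$ \emph{admissible} at $y$ if $|Rm|\le r^{-2}$ on $D(y,r)$. The largest admissible radius is denoted by $r_g(y)$. This function is bounded from below and is $1$-Lipschitz for $\gamma$.

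\begin{lemma}\label{elliptic}
There is a universal $\varepsilon_0\in(0,\frac12)$ with the following properties. Let $r$ be admissible at $y$, and put $D=D(y,r)$ and $D'=D(y,\varepsilon_0r)$.
\begin{enumerate}
\item[(a)] $\fint_{D'}|\nabla Rm|^2\,dv\le Cr^2(r^{-4}+\|G\|_D)^2$.
\item[(b)] If $r^4\|G\|_D\le1$ and $r^2|Rm|(y)\ge\eta>0$, then $r^4\fint_De\,dv\ge c(\eta)>0$.
\item[(c)] $\fint_{D'}|\nabla^2\rho|^2\,dv\le C\sup_D(|\Delta\rho|+|\nabla\rho|/r)^2$ for every smooth invariant function $\rho$.
\item[(d)] $V(D)\le CV(D(y,\varepsilon_0r/2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $r=1$, and divide $\bR^2\times\bR$ by a very short translation. Averages of invariant functions do not change, and the preimages of discs in $D$ become metric balls, up to an arbitrarily small error in the radius. Volume comparison gives (d).

Pull the metric back by the exponential map at a point over $y$. Let $U_a$ and $\hat U_a$ be the balls of radius $a$ downstairs and upstairs, and let $n$ count the preimages of the center in $\hat U_{2a}$. For small $a$ and $\psi\ge0$, lifting of paths gives
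\[
\int_{\hat U_a}\psi\le n\int_{U_a}\psi\le\int_{\hat U_{3a}}\psi.
\]
Taking $\psi=1$ shows that $n\Vol(U_a)\approx a^3$. So it suffices to prove the other assertions upstairs.

There a ball of definite radius carries harmonic coordinates in which the metric is bounded in every $W^{2,q}$, $q<\infty$. Interior estimates give (c). Apply them next to the second equation in \eqref{gradient}, as an equation for $S$, and then to the first, as an equation for $Ric$. This bounds $Rm$ in $W^{2,7/4}$ on a smaller ball by $C(1+\|G\|_D)$. Parts (a) and (b) follow from the embeddings of $W^{2,7/4}$ in $W^{1,2}$ and $C^{2/7}$.
\end{proof}

By Proposition \ref{balls}(c), we can fix $c_0\in(0,1)$ such that $L(y,\ell)=c_0r$ implies $B(y,\ell)\subset D(y,r)$. We say that such an $\ell$ is \emph{associated} to $r$ at $y$. One always exists, by continuity and \eqref{growth}.

\begin{lemma}\label{discs}
Let $r$ be admissible at $y$, with associated radius $\ell$. Then $f+r|\nabla f|\le C\ell/r$ on $D(y,r)$. Consequently $B(y,\ell)\subset D(y,r)\subset B(y,C\ell)$.
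\end{lemma}

\begin{proof}
Let $B=B(y,\ell)$. We have $\fint_Bf\,dv=f_B=\ell/(c_0r)$. By Proposition \ref{balls}(d) and Chebyshev's inequality, some point of $B$ satisfies both $f\le C\ell/r$ and $|A|\le C/r$. At that point $|X|+r|\nabla X|\le C\ell/r$. A Killing field satisfies $|\nabla^2X|\le|Rm||X|$, and integration along radial geodesics through $y$ extends the bound to $D(y,r)$.
\end{proof}

The next estimate says that curvature at any scale forces $G$ to be large at that scale.

\begin{prop}\label{coercive}
If $\ell$ is associated to $r_g(y)$ at $y$, then $r_g(y)^{-4}\le C\|G\|_{B(y,C\ell)}$.
\end{prop}

\begin{proof}
Write $r=r_g(y)$. Suppose first that $r^2|Rm|(y)\ge\eta^2$, for a universal $\eta$ to be fixed below. Rescaling $g$ and $X$, we may take $r=\ell=1$. For large $R$, let $\phi$ be a cutoff function equal to $1$ on $B(y,R)\supset D(y,1)$ and to $0$ outside $B(y,2R)$, with $|\nb\phi|\le1/R$. Proposition \ref{balls}(a),(b) gives
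\[
\int|\nabla\phi|^{5/2}\,dv\le R^{-5/2}\int_{B(y,2R)}f^{3/2}\,da\le CR^{-\delta}V(y,1).
\]
For $0<a<1$ put $w=S+a$. By \eqref{gradient}, $\frac14e\le|G|-\Delta w$. Multiply by $\phi^4w^{-3/4}$ and integrate. The last term contributes
\begin{align*}
-\int\phi^4w^{-3/4}\Delta w&=-\frac34\int\phi^4w^{-7/4}|\nabla w|^2+4\int\phi^3w^{-3/4}\nabla\phi\cdot\nabla w\\
&\le C\int\phi^2w^{1/4}|\nabla\phi|^2\le\varepsilon\int\phi^4w^{5/4}+C_\varepsilon\int|\nabla\phi|^{5/2}.
\end{align*}
Since $w^{5/4}\le Cw^{-3/4}e+Ca^{5/4}$, we can absorb the part containing $e$ by fixing $\varepsilon$ small. On $D(y,1)$ we have $w\le C$, and so
\[
\fint_{D(y,1)}e\,dv\le C\bigl(R^{-\delta}+R^4a^{5/4}+R^4a^{-3/4}\|G\|_{B(y,2R)}\bigr).
\]
Choose $R$ large and then $a$ small, in terms of $\eta$. Lemma \ref{elliptic}(b) now gives a positive lower bound for $\|G\|_{B(y,2R)}$, as required.

In general, start with $y_0=y$. Given $y_j$, put $r_j=r_g(y_j)$, take an associated radius $\ell_j$ (with $\ell_0=\ell$), and choose $y_{j+1}$ in the closure of $D(y_j,r_j)$ with $|Rm|(y_{j+1})=r_j^{-2}$. Then $r_{j+1}\le r_j$. Lemma \ref{discs} and \eqref{convert} give
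\[
d(y_j,y_{j+1})\le C\ell_j,\qquad \ell_{j+1}\le C(r_{j+1}/r_j)^{3/7}\ell_j.
\]
Fix $\eta\in(0,1)$ so that $r_{j+1}<\eta r_j$ implies $\ell_{j+1}\le\ell_j/2$. Since $r_g$ is bounded from below, there is a first $m\ge1$ with $r_m\ge\eta r_{m-1}$. Then $d(y,y_m)+\ell_m\le C\ell$, and the first part of the proof applies at $y_m$. By Proposition \ref{balls}(b), $V(y,\ell)\le C(r/r_m)^{5/2}V(y_m,\ell_m)$. Therefore
\[
r^{-7}V(y,\ell)\le Cr_m^{-7}V(y_m,\ell_m)\le C\int_{B(y,C\ell)}|G|^{7/4}\,dv.\qedhere
\]
\end{proof}

\subsection{Weighted estimates}

Let $p_\tau$ be the heat kernel of $\gb$. Fix $x\in\Sigma$ and $\ell>0$, and put
\[
\tau_k=4^k\ell^2,\qquad B_k=B(x,2^k\ell),\qquad L=L(x,\ell),\qquad\lambda=\ell+d(x,\cdot).
\]
Our weight is
\[
\rho=\rho_{x,\ell}=\sum_{k\ge0}2^{-10k}p_{\tau_k}(x,\cdot).
\]
Summing the bounds \eqref{gauss} gives
\begin{equation}\label{weight}
\rho\approx\sum_k2^{-10k}q_{\tau_k}(x,\cdot)\approx\sum_k\frac{2^{-10k}\mathbf 1_{B_k}}{|B_k|}\approx\frac{(\ell/\lambda)^{10}}{|B(x,\lambda)|},\qquad
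\lambda|\nb\rho|+\lambda^2|\Db\rho|\le C\rho.
\end{equation}
We define the total weight, the weighted average, the local energy and the local dissipation by
\[
W=\int\rho\,dv,\qquad\av{\psi}=\frac1W\int\rho\psi\,dv,\qquad\sE=\av{e},\qquad\sD=\av{|G|^2}.
\]
By \eqref{growth} and \eqref{weight}, $\ell W\approx L$, and for $\psi\ge0$,
\begin{equation}\label{averages}
\fint_{B_k}\psi\,dv\le C2^{12k}\av{\psi},\qquad\av{\psi}\le C\sum_k2^{-8k}\fint_{B_k}\psi\,dv.
\end{equation}

\begin{prop}\label{static}
For each $\varepsilon\in(0,1)$ there is a number $\Lambda$, depending only on $\varepsilon$, such that $\sE L^4\ge\Lambda$ implies
\[
\av{e^2}\le C\sD,\qquad\sE\le\varepsilon\sD^{1/2},\qquad
\int\frac{|\nabla\rho|^2|\nabla Rm|^2+|\nabla^2\rho|^2e}{\rho}\,dv\le\varepsilon W\sD.
\]
The constant $C$ does not depend on $\varepsilon$.
\end{prop}

\begin{proof}
For a small $\theta>0$, put $s=\min(\theta L,\sD^{-1/8})$ and $r(y)=\min(s,r_g(y))$. Let $\ell_y$ be associated to $r(y)$. Since $L(y,\lambda(y))\approx L(x,\lambda(y))\ge cL$, \eqref{convert} gives
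\begin{equation}\label{small}
\ell_y\le C\theta^{3/7}\lambda(y).
\end{equation}
We take $\theta$ so small that the balls $B(y,C\ell_y)$ used below lie in $B(y,\lambda(y)/2)$. On this ball $\rho\approx\rho(y)$.

Put $\sM(y)=\sup_{b\le\lambda(y)/2}\|G\|_{B(y,b)}$ and $\Phi=s^{-4}+\sM$. The measure $dv$ is doubling for the distance $d$. The Hardy--Littlewood inequality in $L^{8/7}$, applied on each dyadic annulus about $x$, gives $\av{\sM^2}\le C\sD$. Together with Proposition \ref{coercive}, this yields
\begin{equation}\label{Phi}
e\le r^{-4}\le C\Phi,\qquad\av{\Phi^2}\le Cs^{-8}.
\end{equation}

We have $|\nabla\rho|=f|\nb\rho|$ and $|\Delta\rho|\le f^2|\Db\rho|+|\nabla f||\nb\rho|$. Lemma \ref{discs}, \eqref{weight} and \eqref{small} therefore show that on $D(y,r(y))$,
\begin{equation}\label{rhoder}
r(y)|\nabla\rho|+r(y)^2|\Delta\rho|\le C\theta^{3/7}\rho(y).
\end{equation}
With $D_y=D(y,\varepsilon_0r(y))$, Lemma \ref{elliptic}(a),(c) gives
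\[
\fint_{D_y}|\nabla Rm|^2\,dv\le C(r^2\Phi^2)(y),\qquad\fint_{D_y}|\nabla^2\rho|^2\,dv\le C\theta^{6/7}(\rho^2r^{-4})(y).
\]
Because $r$ is $1$-Lipschitz, Lemma \ref{elliptic}(d) and Fubini's theorem give $\int\psi\,dv\le C\int(\fint_{D_y}\psi\,dv)\,dv(y)$ for $\psi\ge0$. Hence
\begin{equation}\label{fluxs}
\av{|\nabla Rm|^2}\le Cs^{-6},\qquad
\int\frac{|\nabla\rho|^2|\nabla Rm|^2+|\nabla^2\rho|^2e}{\rho}\,dv\le C\theta^{6/7}Ws^{-8}.
\end{equation}

It remains to show that $\sE$ is much smaller than $s^{-4}$. For $0<\alpha<1$, let $\Omega=\{s^2P\ge\alpha^2\}$. Proposition \ref{balls}(d), \eqref{growth} and \eqref{averages} give $\av{(L^2P)^{1/12}}\le C$. Thus $\av{\mathbf 1_\Omega}\le C(\theta/\alpha)^{1/6}$, and by \eqref{Phi},
\[
\av{e\mathbf 1_\Omega}\le C(\theta/\alpha)^{1/12}s^{-4}.
\]
Let $\xi=X/f$, and let $Rm(\xi)$ be the contraction of $Rm$ with $\xi$. The Killing identity reads $Rm(\xi)=\nabla A+du\otimes A$, and $|du|+|\nabla\xi|\le C|A|$. Let $\chi$ be a standard cutoff function of $s|A|/\alpha$, equal to $1$ where $s|A|\le\alpha$ and to $0$ where $s|A|\ge2\alpha$. Then $|A||\nabla\chi|\le C(|Rm|+\alpha^2s^{-2})\mathbf 1_\Omega$. Pair the Killing identity with $\rho\chi Rm(\xi)$ and integrate by parts. The resulting vector field and its divergence are integrable, so there is no term at infinity. We get
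\[
\av{\chi|Rm(\xi)|^2}\le\frac{C\alpha}{s}\Bigl\langle|\nabla Rm|+\frac{|Rm|}{s}+\frac{|\nabla\rho|}{\rho}|Rm|\Bigr\rangle+C\av{e\mathbf 1_\Omega}
\le C\alpha s^{-4}+C\av{e\mathbf 1_\Omega},
\]
by \eqref{Phi}--\eqref{fluxs}. In dimension three $e\le C(|Rm(\xi)|^2+S^2)$. Outside $\Omega$ we have $\chi=1$ and $S\le\alpha^2s^{-2}$. Consequently
\[
\sE\le C\bigl(\alpha+(\theta/\alpha)^{1/12}\bigr)s^{-4}.
\]

Choose $\alpha$ and then $\theta$ so that this coefficient, and the coefficient $C\theta^{6/7}$ in \eqref{fluxs}, are at most $\varepsilon$. Set $\Lambda=\theta^{-4}$. If $\sE L^4\ge\Lambda$, then $s=\theta L$ is impossible. So $s^{-8}=\sD$, and all three inequalities follow.
\end{proof}

\section{Rigidity for the Symmetric Flow}\label{sec:rigidity}

In this section $g(t)$ is a solution as in Theorem \ref{thm:liouville}. The field $X$ is fixed, and all other objects of the last two sections depend on time. We write
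\[
\partial_t\gb=h^\circ+h_1\gb,\qquad \tr_{\gb}h^\circ=0,
\]
and note that $|h^\circ|_{\gb}+|h_1|\le C|G|$.

\subsection{Setup and estimates}

Fix $R>0$ and define
\[
\Theta(x,\ell,t)=\sE\,\frac{(\ell W)^3}{(\ell W)^3+R^3},\qquad\sN(t)=\sup_{x,\ell}\Theta(x,\ell,t)\le\sup e.
\]
The exponent $3$ exceeds the growth exponent $5/2$. This prevents the supremum from being approached on small balls.

\begin{lemma}\label{large}
Every ball $B$ satisfies
\begin{equation}\label{morrey}
\fint_Be\,dv\le C\sN\max\{1,(R/L(B))^{5/2}\}.
\end{equation}
If $\Theta(x,\ell,t)\ge\sN/2>0$, then $L\ge cR$ and $\fint_{B_k}e\,dv\le C\sE$ for all $k$.
\end{lemma}

\begin{proof}
When $L(B)\ge R$, \eqref{morrey} follows from \eqref{averages}. Otherwise, enlarge the radius until the value of $L$ is $R$, and use Proposition \ref{balls}(b). If $\Theta\ge\sN/2$ and $L\le R$, then \eqref{averages} and \eqref{morrey} give $\sE\le C\sN(R/L)^{5/2}$. Hence $\sN\le C\sN(L/R)^{1/2}$, which proves $L\ge cR$. The last assertion follows from \eqref{morrey}, since $L(B_k)\ge cL$ and $\sN\le2\sE$.
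\end{proof}

Next we differentiate the weight. Dots denote derivatives in $t$.

\begin{lemma}\label{duhamel}
We have $|\dot p_\tau|\le Cq_\tau\sup|G|$. For a bounded function $\psi$, put $U_\sigma=\int p_\sigma(\cdot,y)\psi(y)\,dv(y)$, and abbreviate $p_\sigma=p_\sigma(x,\cdot)$. Then
\begin{equation}\label{variation}
\begin{aligned}
\int\dot p_\tau\psi\,dv={}&\int_0^\tau\!\!\int h^\circ(\nb p_\sigma,\nb U_{\tau-\sigma})\,da\,d\sigma-\int h_1p_{\tau/2}U_{\tau/2}\,da\\
&-\int_0^{\tau/2}\!\!\int h_1p_\sigma\,\Db U_{\tau-\sigma}\,da\,d\sigma-\int_{\tau/2}^\tau\!\int h_1\,\Db p_\sigma\,U_{\tau-\sigma}\,da\,d\sigma.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $p'$ and $da'$ belong to a nearby time $t'$. Integrate $p_\sigma(x,\cdot)\,p'_{\tau-\sigma}(\cdot,y)$ against $da$ for $\sigma<\tau/2$, and against $da'$ for $\sigma>\tau/2$. The result tends to $p'_\tau(x,y)$ as $\sigma\to0$ and to $p_\tau(x,y)$ as $\sigma\to\tau$. Differentiate in $\sigma$, use the two heat equations, and account for the jump at $\tau/2$. This expresses $p'_\tau-p_\tau$ through the differences of the two Dirichlet forms and of the two area elements. In dimension two their derivatives in $t$ are $-\int h^\circ(\nb\,\cdot,\nb\,\cdot)\,da$ and $h_1\,da$. Divide by $t'-t$ and let $t'\to t$. By \eqref{gauss}, the $\sigma$-integrands are dominated by a multiple of $(\sigma(\tau-\sigma))^{-1/2}q_\tau(x,y)$. Both assertions follow.
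\end{proof}

The variation of the weight is most singular at its center $x$, and an $L^2$ bound for $G$ does not control it there. We overcome this by using the fact that $x$ almost maximizes $\Theta$.

Put $E=\sE W$. Then $\Theta=E\,\ell^3W^2/(\ell^3W^3+R^3)$, so at fixed $\ell$,
\begin{equation}\label{dlog}
d\log\Theta=\frac{dE}{E}+\beta\,\frac{dW}{W},\qquad\beta=2-\frac{3\ell^3W^3}{\ell^3W^3+R^3}\in[-1,2].
\end{equation}

\begin{lemma}\label{moving}
Suppose that $\Theta(x,\ell,t)\ge(1-\zeta^2)\sN(t)>0$ with $0<\zeta\le\frac12$, and that $\av{e^2}\le C\sD$. Put $\psi=e/E+\beta/W$, with $E$, $W$, $\beta$ evaluated at $(x,\ell,t)$. Then for every $\vartheta\in(0,\frac12)$,
\[
\Bigl|\int\dot\rho\,\psi\,dv\Bigr|\le C\vartheta^{1/2}\frac{\sD}{\sE}+C_\vartheta\sD^{1/2}+C\zeta\sup|G|.
\]
\end{lemma}

\begin{proof}
Write $d=d(x,z)$. Lemma \ref{large} gives $\fint_{B_j}|\psi|\,dv\le C/W$ for all $j$. A dyadic decomposition and \eqref{growth} then give
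\begin{equation}\label{Ubound}
\int q_{\tau_k}(z,y)|\psi(y)|\,dv(y)\le\frac{C(1+d/\sqrt{\tau_k})^6}{f_{B_k}W}\le C4^k(1+d/\sqrt{\tau_k})^6.
\end{equation}
Let $a(\sigma)=\int q_\sigma(x,\cdot)|G|\,da$. By \eqref{growth}, \eqref{twomeasures} and \eqref{averages},
\begin{equation}\label{abound}
a(\sigma)\le C\sD^{1/2}\max\{(\ell^2/\sigma)^{5/6},(\sigma/\ell^2)^3\},\qquad a(\sigma)\le C\sup|G|.
\end{equation}
Take $\tau=\tau_k$ in \eqref{variation}, multiply by $2^{-10k}$, and sum. We divide the integrals into three ranges.

\emph{The range $\sigma\le\ell^2/2$.} Here we sum over $k$ before estimating. With $Z_\sigma=\sum_k2^{-10k}U_{\tau_k-\sigma}$, the contribution is
\begin{equation}\label{center}
\int_0^{\ell^2/2}\!\!\int\bigl(h^\circ(\nb p_\sigma,\nb Z_\sigma)-h_1p_\sigma\Db Z_\sigma\bigr)\,da\,d\sigma.
\end{equation}
By \eqref{gauss} and \eqref{Ubound},
\begin{equation}\label{Zbound}
\ell|\nb Z_\sigma|+\ell^2|\Db Z_\sigma|+\ell^3|\nb\partial_\sigma Z_\sigma|\le C(1+d/\ell)^6.
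\end{equation}

Regard $E$, $W$ and $\Theta$ as functions of the center $z$, with $\ell$ and $t$ fixed. Then $Z_0(z)=E(z)/E(x)+\beta(x)W(z)/W(x)$. By \eqref{gauss} and \eqref{weight}, $\ell|\nb E|+\ell^2|\Db E|\le CE$. The same bound holds for $W$, and hence for $\Theta$. Lemma \ref{sqrt} now shows that $(1-\Theta/\sN)^{1/2}$ is $C/\ell$-Lipschitz. Its value at $x$ is at most $\zeta$, so
\[
|\nb\Theta|\le C\sN\ell^{-1}(\zeta+d/\ell).
\]
For $d\le\ell$, the quantities $\log E$, $\log W$, $\log\Theta$ and $\beta$ differ from their values at $x$ by $O(d/\ell)$. Thus \eqref{dlog} gives $\nb Z_0=\nb\log\Theta+O(d/\ell^2)$ there. Using \eqref{Zbound} for $d\ge\ell$ and for the dependence on $\sigma$, we obtain everywhere
\[
|\nb Z_\sigma|\le\frac C\ell\Bigl(\zeta+\frac{d+\sqrt\sigma}{\ell}\Bigr)(1+d/\ell)^6.
\]
Consequently \eqref{center} is at most
\[
C\int_0^{\ell^2/2}\Bigl(\frac1{\ell^2}+\frac{\zeta}{\ell\sqrt\sigma}\Bigr)a(\sigma)\,d\sigma\le C\sD^{1/2}+C\zeta\sup|G|
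\]
in absolute value. Here the first bound in \eqref{abound} is used for the first term, and the second bound for the second.

\emph{The range $\ell^2/2\le\sigma\le(1-\vartheta)\tau_k$.} Here $q_{\tau_k-\sigma}\le C\vartheta^{-1}q_{\tau_k}$. By \eqref{Ubound}, the $\sigma$-integrands in \eqref{variation} are bounded by $C_\vartheta4^k(\sigma\tau_k)^{-1/2}a(\sigma)$, and the term at $\tau_k/2$ is bounded by $C4^ka(\tau_k/2)$. By \eqref{abound} the total is at most
\[
C_\vartheta\sum_k2^{-10k}\,4^k\,2^{6k}\,\sD^{1/2}\le C_\vartheta\sD^{1/2}.
\]

\emph{The range $\sigma\ge(1-\vartheta)\tau_k$.} Substituting $\tau_k-\sigma=b\tau_k$, we bound the contribution by $C\int_0^\vartheta b^{-1/2}\sum_k2^{-10k}I_{k,b}\,db$, where
\[
I_{k,b}=\iint q_{\tau_k}(x,z)\,q_{b\tau_k}(z,y)\,|G(z)|\,|\psi(y)|\,dv(y)\,da(z).
\]
Put $\hat f(z)=f_{B(z,\sqrt{b\tau_k})}$. Proposition \ref{balls}(a) and \eqref{growth} give
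\[
\int q_{b\tau_k}(z,y)\,\hat f(z)\,dv(y)\le C,\qquad\int q_{b\tau_k}(y,z)\,\frac{f(z)}{\hat f(z)}\,da(z)\le C.
\]
Apply the Cauchy--Schwarz inequality to the factors $|G(z)|(\hat f(z)/f(z))^{1/2}$ and $|\psi(y)|(f(z)/\hat f(z))^{1/2}$, and use \eqref{absorb} for the second. This yields
\[
I_{k,b}^2\le C\int q_{\tau_k}(x,\cdot)|G|^2\,dv\int q_{\tau_k}(x,\cdot)\psi^2\,dv.
\]
By \eqref{weight}, $\sum_k2^{-10k}I_{k,b}\le CW\sD^{1/2}\av{\psi^2}^{1/2}$. Finally $W\av{\psi^2}^{1/2}\le C\av{e^2}^{1/2}/\sE\le C\sD^{1/2}/\sE$. So this range contributes at most $C\vartheta^{1/2}\sD/\sE$.
\end{proof}

\subsection{A differential inequality}

\begin{prop}\label{inequality}
The function $\sN$ is Lipschitz. There is a universal constant $\Lambda_1$ such that $\sN'\le-c\sN^2$ at almost every time at which $\sN>\Lambda_1R^{-4}$.
\end{prop}

\begin{proof}
Both $G$ and $\partial_te$ are bounded. By Lemma \ref{duhamel} and \eqref{weight}, $|\dot\rho|\le C\rho\sup|G|$. It follows that $\partial_t\Theta$ is bounded independently of $(x,\ell,t)$, so $\sN$ is Lipschitz.

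Let $\vartheta$ and $\varepsilon$ be small, and let $\Lambda$ be given by Proposition \ref{static}. Suppose that $\sN>\Lambda_1R^{-4}$ and $\Theta(x,\ell,t)\ge(1-\zeta^2)\sN$, with $\zeta\le\frac12$. Lemma \ref{large} gives $\sE L^4\ge c\Lambda_1$. We choose $\Lambda_1$ so that this is at least $\Lambda$.

Multiply \eqref{local} by $\rho$ and integrate by parts twice. This is justified by \eqref{rhoder} and \eqref{fluxs}. Proposition \ref{static} gives
\[
\int\rho\,\partial_t(e\,dv)=-W\sD+\int G\star(\nabla^2\rho\star Rm+\nabla\rho\star\nabla Rm)\,dv\le-(1-C\varepsilon^{1/2})W\sD.
\]
Also $|\int\rho\,\partial_t(dv)|\le CW\sD^{1/2}$. By \eqref{dlog} and Lemma \ref{moving},
\[
\partial_t\log\Theta\le-(1-C\varepsilon^{1/2}-C\vartheta^{1/2})\frac{\sD}{\sE}+C_\vartheta\sD^{1/2}+C\zeta\sup|G|.
\]
Since $\sE\le\varepsilon\sD^{1/2}$, we have $\sD^{1/2}\le\varepsilon\sD/\sE$ and $\sD/\sE\ge\varepsilon^{-2}\sE$. Fix $\vartheta$ small and then $\varepsilon$ small. Recalling that $\sE\ge\sN/2$, we conclude that
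\[
\partial_t\log\Theta\le-\sN+C\zeta\sup|G|.
\]

Now let $\sN(t_1)>\Lambda_1R^{-4}$, and choose $\zeta$ with $C\zeta\sup|G|\le\sN(t_1)/4$. By the uniform Lipschitz bound there is $\tau>0$ such that every pair $(x,\ell)$ with $\Theta(x,\ell,t_1)$ close enough to $\sN(t_1)$ satisfies the hypotheses above throughout $[t_1-\tau,t_1]$. We may also assume that $\sN\ge\sN(t_1)/2$ on this interval. Integrating and taking the supremum gives
\[
\sN(t_1)\le\sN(t)\exp\bigl(-(t_1-t)\sN(t_1)/4\bigr),\qquad t_1-\tau\le t\le t_1,
\]
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
If $\sN(t_1)>\Lambda_1R^{-4}$ at some time $t_1$, Proposition \ref{inequality} forces $\sN$ to become unbounded as $t$ decreases. This is impossible, so $\sN\le\Lambda_1R^{-4}$ at all times. Fix a time and a ball $B$. For $R\ge L(B)$, \eqref{morrey} gives
\[
\fint_Be\,dv\le CR^{-3/2}L(B)^{-5/2}.
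\]
Letting $R\to\infty$ shows that $e=0$ on $B$.
\end{proof}

\section{Curvature Bounds for the Compact Flow}\label{sec:compact}

We now return to compact manifolds. After extracting a symmetric solution from a collapsing sequence, we prove Theorems \ref{thm:estimate}, \ref{thm:main} and \ref{thm:longtime} in turn.

\subsection{The symmetric limit}

\begin{prop}\label{limit}
Let $g_i(t)$, $-T_i\le t\le0$, be solutions on compact connected oriented three-manifolds $M_i$, with $T_i\to\infty$. Suppose that
\[
|Rm|\le2,\qquad|Rm|(x_i,0)=1,\qquad\liminf_i\bigl(\inf S\bigr)\ge0,\qquad\sF(g_i(0))\to0.
\]
Then there is a solution that satisfies the hypotheses of Theorem \ref{thm:liouville} and is not flat at time $0$.
\end{prop}

\begin{proof}
By Theorem \ref{smoothing}, we can apply Theorem \ref{groupoid} on $[-T_i+1,0]$. The limit is an ancient solution with $S\ge0$, with all derivatives of curvature bounded, and it is not flat at time $0$.

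At time $0$ we have $|Rm|\ge\frac12$ on a ball of definite radius about $x_i$. The volume of this ball tends to zero, so the sequence collapses. Moreover the orbit space is noncompact. If it were compact, the diameters would be bounded, and volume comparison would give $\sF(g_i(0))\ge c'\Vol(g_i(0))$ with $c'>0$ independent of $i$. But \eqref{global} gives $\Vol(g_i(0))\ge\frac14T_i\sF(g_i(0))$. In particular, the generic orbits have dimension one or two.

Suppose that they have dimension one. Two Killing fields that are pointwise proportional on an open set are linearly dependent. So $\mathfrak g$ is locally spanned by one nowhere vanishing field $X$, and the orbit space is a noncompact two-dimensional orbifold. Its orbifold universal cover $\Sigma$ is diffeomorphic to $\bR^2$. Pull the limit back to $\Sigma$, where $X$ can be chosen globally. We obtain charts $O_a\times\bR$, over a good cover $\{O_a\}$, in which $X$ generates the translations. The fiber coordinates are related by adding functions $c_{ab}$ on $O_a\cap O_b$, which are determined up to constants. The forms $dc_{ab}$ are a \v Cech cocycle of closed one-forms. Since $H^2(\Sigma;\bR)=0$, we can change the fiber coordinates so that all $c_{ab}$ are constant. The metrics $g(t)$ then patch to invariant metrics on $\Sigma\times\bR$. They are complete because their quotients are.

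Suppose that the generic orbits have dimension two. The algebra $\mathfrak g$ acts effectively on such an orbit, and a transitive nilpotent algebra of Killing fields on a surface consists of the translations of a flat metric. So $\mathfrak g$ is locally spanned by commuting fields $X_1,X_2$. Continue them along a complete $g(0)$-geodesic normal to the orbits. Where $X_1\wedge X_2\ne0$, the mean curvature $H$ and the second fundamental form $II$ of the orbits satisfy
\[
2H'+H^2+|II|^2=-S\le0.
\]
If $X_1\wedge X_2$ never vanished, this inequality on all of $\bR$ would force $H=0$ and $II=0$, and $g(0)$ would be flat.

Hence there is a one-dimensional orbit. Its isotropy contains the rotations of the normal plane, so it is a geodesic and represents an endpoint of the orbit space. The orbit space is therefore a ray, and all other orbits are two-dimensional. It follows that the normal exponential map of this geodesic for $g(0)$ is nonsingular on $\bR^2\times\bR$ and meets every orbit. It identifies $\mathfrak g$ with the rotations of $\bR^2$ and the translations of $\bR$. Pull back $g(t)$ by this map. The resulting metrics are invariant under translations. They are complete at time $0$, because the radial lines are geodesics, and at other times because $\partial_tg$ is bounded.
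\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Passing to a component and to a double cover only changes the constant, so we consider connected oriented manifolds. If the theorem fails, there are solutions $g_i$ and numbers $\sigma_i$ as in its statement for which the maximum over space and time of
\[
\frac{|Rm|(x,t)}{\sigma_i+t^{-1/2}+\sF(g_i(0))^2}
\]
tends to infinity. Let it be attained at $(x_i,t_i)$, and put $K_i=|Rm|(x_i,t_i)$. Then $|Rm|\le\sqrt2K_i$ on $[t_i/2,t_i]$, and
\[
K_i^2t_i\to\infty,\qquad\sigma_i/K_i\to0,\qquad K_i^{-1/2}\sF(g_i(0))\to0.
\]
The rescaled solutions $K_ig_i(t_i+t/K_i^2)$, for $-K_i^2t_i/2\le t\le0$, satisfy the hypotheses of Proposition \ref{limit}. Its conclusion contradicts Theorem \ref{thm:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K(t)$ and $\sigma(t)$ be the maxima on $M\times[0,t]$ of $|Rm|$ and of $\max(-S,0)$. By Theorem \ref{smoothing}, $K(t)\to\infty$ as $t\to T$. For $t$ close to $T$, the same theorem gives $|\partial_tRm|\le CK^3$ and $|\partial_tg|\le CK^2$. So $K'\le CK^3$ almost everywhere, and integration from $t$ to $T$ gives $K(t)\ge c(T-t)^{-1/2}$. On the other hand, Theorem \ref{thm:estimate} gives $K(t)\le C\sigma(t)+C'$, where $C'$ depends on the solution but not on $t$. The theorem follows.
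\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:longtime}]
Write $v(t)=\Vol(g(t))$. In this proof constants may depend on the solution. By \eqref{global}, $v$ is nondecreasing and concave, so $v(t)\le2v(t/2)$. The hypothesis says that $S\ge-Cv^{-2/3}$. In particular $S$ is bounded from below, and the solution exists for all time.

Put $G^\perp=G+\frac{\sF}{6v}g$. From \eqref{gradient} and \eqref{global},
\begin{equation}\label{normalized}
\frac{d}{dt}\bigl(v^{1/3}\sF\bigr)=-v^{1/3}\int_M|G^\perp|^2\,dv=-v^{-4/3}\,\|G^\perp(\hat g)\|^2_{L^2(\hat g)}.
\end{equation}
Hence $\sF^2\le Cv^{-2/3}$. It follows that $(v^{4/3})'\le C$, so $t^{-1/2}\le Cv^{-2/3}$ for $t\ge1$. Theorem \ref{thm:estimate}, applied on $[t/2,t]$, now gives $|Rm|\le Cv^{-2/3}$. Thus $\hat g(t)$ has bounded curvature, and Theorem \ref{smoothing} bounds the derivatives of its curvature as well.

Since $\int^\infty v^{-4/3}\,dt=\infty$, \eqref{normalized} provides times $t_j\to\infty$ at which $G^\perp(\hat g)$ tends to zero in $L^2$. By the theorem of Cheeger and Gromov \cite{CG}, a compact orientable three-manifold with bounded curvature and everywhere sufficiently small injectivity radius is a graph manifold. If $M$ is not one, there are points $x_j$ at which the injectivity radius of $\hat g(t_j)$ is bounded from below. A subsequence of $(M,\hat g(t_j),x_j)$ converges smoothly. The limit is complete, has volume at most one, and satisfies $G=-\mu g$ with $\mu=\frac16\lim\sF(\hat g(t))$.
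\end{proof}

\end{document}
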